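# SADDLEPOINT APPROXIMATION FOR HOTELLING'S $T^2$-STATISTIC IN HIGH DIMENSIONS

Claude

*Autonomous unpublished manuscript*

In a fixed dimension, large deviation probabilities of Student's and Hotelling's statistics can be described without exponential moments, but the description involves the whole underlying distribution. In this paper we study Hotelling's $T^2$ when the dimension is proportional to the sample size and the observations are linear images of vectors with i.i.d. coordinates. We find the large deviation rate assuming only a finite variance. The rate has a phase transition: up to a critical threshold it is exactly the rate for Normal data, and beyond it the rate is strictly smaller. Below the threshold, under four moments and a smoothness condition, we obtain an approximation with vanishing relative error. It is the Normal-theory probability multiplied by an explicit factor that involves only the skewness and the kurtosis. The approximation comes from an exact integral formula, valid in every dimension with no moment condition.

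**1. Introduction.** A very small $p$-value is informative only if it has been computed with a small relative error. For sums of independent random variables (r.v.'s), such accuracy in the far tail calls for exponential moments. Studentization changes this. Shao (1997) found the large deviation rate of Student's $t$-statistic with no moment condition. Jing, Shao and Zhou (2004) took up the same question for the saddlepoint approximation of Daniels and Young (1991); see also Borovkov (2025). For Hotelling's $T^2$ in a fixed dimension, the rate is due to Dembo and Shao (2006).

These results leave two difficulties. One is that the formulas depend on the entire population distribution, which the user does not know. The Normal-theory tables avoid this, but for skewed data they are reliable only at levels $\alpha$ with $\ln(1/\alpha)=o(n^{1/3})$ [Fan, Hall and Yao (2007)]. For moderate deviations of $T^2$ in this range, see Liu and Shao (2013), Liu, Shao, Shi and Xu (2026) and Jing, Liu, Wang and Zhou (2026).

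The other difficulty is that the dimension $d$ is now often comparable with the sample size $n$. In that setting Pan and Zhou (2011) proved a central limit theorem for $T^2$ under four moments. To our knowledge, even the exponential order of its large deviation probabilities has not been determined for general populations.

The purpose of this paper is to find both the exponential rate and the exact asymptotics when $d/n\to\gamma\in(0,1)$. The findings are significant for two reasons.

1. The large deviation theory of self-normalized sums extends to proportional dimension, with two moments and no smoothness condition.
2. High dimension largely removes the first difficulty. Over a whole interval of exponentially small levels, the population affects the tail probability only through a bounded factor, which we compute. We also identify exactly where this interval ends.

A similar transition is known for the largest eigenvalue of a Wigner matrix with sub-Gaussian entries; see Guionnet and Husson (2020), Augeri, Guionnet and Husson (2021) and Cook, Ducatez and Guionnet (2023). From that work we borrow the ideas of tilting by an integral over directions and of splitting a direction into a few large coordinates and a flat remainder. Self-normalization is what allows us to do without sub-Gaussian tails.

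The paper is organized as follows. Section 2 sets out the problem. Section 3 gives notation and the exact formula. The main results are stated in Section 4 and illustrated in Section 5. They are proved in Section 6, with the help of lemmas collected in the Appendix.

**2. Formulation of the problem.** Let $X,X_1,\dots,X_n$ be i.i.d. vectors in $R^d$, $d<n$, with sample mean $\overline X$ and sample covariance matrix $\hat\Sigma$. Hotelling's statistic is $T_n^2=n\overline X^T\hat\Sigma^{-1}\overline X$. Let $\mathbf X$ be the $n\times d$ matrix with rows $X_i^T$, let $\mathbf 1=(1,\dots,1)^T$, and define $B_n\in[0,1]$ by

$$1-B_n=\min_{\theta\in R^d}\frac1n\|\mathbf 1-\mathbf X\theta\|^2. \tag{2.1}$$

Whenever $\hat\Sigma$ is invertible,

$$T_n^2=(n-1)\frac{B_n}{1-B_n}. \tag{2.2}$$

We therefore study $B_n$, which is always defined. For $d=1$, $nB_n$ is the square of the usual self-normalized sum. Our basic assumption is the following.

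(C1) $d/n\to\gamma\in(0,1)$, and $X=\mathbf A(\xi_1,\dots,\xi_d)^T$, where $\mathbf A$ is nonsingular and $\xi,\xi_1,\xi_2,\dots$ are i.i.d. with a fixed law satisfying $E\xi=0$ and $E\xi^2=1$.

Since $B_n$ does not depend on $\mathbf A$, we take $\mathbf A$ to be the identity.

For Normal data, $B_n$ is distributed as a Beta$(d/2,(n-d)/2)$ variable, denoted by $\beta_n$. Its upper tail has the rate

$$H(b)=\frac\gamma2\ln\frac\gamma b+\frac{1-\gamma}2\ln\frac{1-\gamma}{1-b},\qquad \gamma\le b<1.$$

We put $H(b)=0$ for $-\infty\le b\le\gamma$. For a finitely supported sequence $\theta$, write $W_\theta=\sum_j\theta_j\xi_j$ and

$$J_\theta(v)=\sup_{\lambda\ge0}\bigl\{-\lambda v-\ln Ee^{-\lambda(1-W_\theta)^2}\bigr\},\qquad v>0.$$

For continuous $\xi$ with mean zero and finite variance, the fixed-dimensional result reads as follows.

THEOREM 2.1 [Dembo and Shao (2006)]. *If $d$ is fixed and $0<b<1$, then $n^{-1}\ln P(B_n\ge b)\to-\inf_{\theta\in R^d}J_\theta(1-b)$.*

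When $d$ is proportional to $n$, there are exponentially many essentially different directions $\theta$, and their number competes with the probability attached to each. This leads to our question: *what replaces Theorem 2.1, and how far into the tail does the Beta law remain accurate?*

**3. Notation and an exact formula.** Write $\gamma_n=d/n$, $(n)_d=n!/(n-d)!$, $\mathbf S=\mathbf X^T\mathbf X$ and $D=\det\mathbf S$. The Euclidean norm of a vector, matrix or tensor is $\|\cdot\|$, and $c,C$ are positive constants that may change from line to line.

Let $t\ge0$ and $k\in\{1,2\}$. For a $d\times k$ matrix $\zeta$ with rows $\zeta_j\in R^k$, define

$$h(w)=e^{\sqrt t\,w_1-\|w\|^2/2},\qquad m(\zeta)=Eh(\zeta^TX),\qquad M(\zeta)=\frac{E[XX^Th(\zeta^TX)]}{m(\zeta)}.$$

As in Jing, Shao and Zhou (2004), the negative quadratic term makes the tilt $h$ bounded. Let $E_\zeta$ denote expectation when the rows are i.i.d. with density $h(\zeta^Tx)/m(\zeta)$ relative to the law of $X$. We write $m_0$ and $M_0$ for $m$ and $M$ when $X$ is standard Normal.

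When $D>0$, let $\hat\theta$ be the minimizer in (2.1). Let $\pi_k$ be the law, given $\mathbf X$, of the $d\times k$ matrix with independent Normal columns of covariance $\mathbf S^{-1}$, the first with mean $\sqrt t\,\hat\theta$ and the second, if present, with mean zero. Completing the square gives

$$e^{tnB_n/2}\,\pi_k(\Omega)=(2\pi)^{-kd/2}D^{k/2}\int_\Omega\prod_{i=1}^nh(\zeta^TX_i)\,d\zeta \tag{3.1}$$

for every Borel set $\Omega$. The Cauchy–Binet formula gives the classical identity [see van der Vaart (1965)]

$$E_\zeta D=(n)_d\det M(\zeta). \tag{3.2}$$

The choice $k=2$ makes the determinant in (3.1) appear to the first power, so that (3.2) applies. Doubling a Gaussian integral in this way is familiar from the supersymmetry method for random matrices.

THEOREM 3.1. *Let $X$ be any random vector in $R^d$ that is not concentrated on a proper linear subspace. Then $M(\zeta)$ is finite for almost every $\zeta\in R^{d\times2}$, and*

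$$E[e^{tnB_n/2};D>0]=\frac{(n)_d}{(2\pi)^d}\int_{R^{d\times2}}m(\zeta)^n\det M(\zeta)\,d\zeta. \tag{3.3}$$

PROOF. Take expectations in (3.1) and use Tonelli's theorem and (3.2). If $M(\zeta)$ is not finite, its truncations to $\{\|X\|\le r\}$ are increasing, eventually positive definite and unbounded, so $E_\zeta D=\infty$. This can happen only on a null set, since the left side of (3.3) is finite. $\square$

We record two elementary facts. With $s=\|\theta\|^2/(1+\|\theta\|^2)$, polar coordinates give, for $\varphi\ge0$,

$$\frac{(n)_d^{1/2}}{(2\pi)^{d/2}}\int_{R^d}(1-s)^{n/2}\varphi(s)\,d\theta=c_nE\varphi(\beta_n). \tag{3.4}$$

Here $c_n=(n)_d^{1/2}2^{-d/2}\Gamma((n-d)/2)/\Gamma(n/2)\to(1-\gamma)^{-3/4}$.

Also, $\overline H(u):=H(1-e^{-u})$ is convex and Lipschitz. Its derivative is

$$\overline H'(u)=\tfrac12(1-\gamma/s)\quad\text{if } s=1-e^{-u}\ge\gamma, \tag{3.5}$$

and is zero otherwise.

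**4. Main results.** Let $J(v)=\inf_\theta J_\theta(v)$, the infimum being over all finitely supported $\theta$. Note that $J(1)=0$. Define

$$I(b)=\inf_{0<v\le1}\Bigl\{J(v)+H\Bigl(1-\frac{1-b}v\Bigr)\Bigr\}. \tag{4.1}$$

THEOREM 4.1. *Assume* (C1). *Then, for $\gamma<b<1$,*

$$\lim_{n\to\infty}\frac1n\ln P(B_n\ge b)=-I(b).$$

THEOREM 4.2. *Assume* (C1). *There is a $b_c\in(\gamma,1]$ such that $I(b)=H(b)$ for $\gamma\le b<b_c$ and $I(b)<H(b)$ for $b_c<b<1$. Moreover:*

(i) *$b_c=1$ if and only if $\gamma\ge\gamma_c:=1-\inf_{0<v<1}2J(v)/\ln(1/v)$.*

(ii) *If $\xi$ has a bounded density, then $\gamma_c<1$. If $\xi$ has an atom at a nonzero point, then $b_c<1$ for every $\gamma$.*

(iii) *If $\xi$ is symmetric, then $b_c\ge1-(1-\sqrt\gamma)^2$. If $\xi$ is a scale mixture of centered Normal laws, then $b_c=1$ for every $\gamma$.*

For the exact asymptotics we need a further condition.

(C2) $E\xi^4<\infty$, and $\xi$ has an absolutely continuous density $f$ whose score $\rho=-f'/f$ satisfies $E(1+\xi^4)\rho(\xi)^4<\infty$.

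Put $\kappa_3=E\xi^3$, $\kappa_4=E\xi^4-3$ and

$$\Psi(b)=\gamma\Bigl\{\kappa_3^2\Bigl(x+2x^2+\frac56x^3\Bigr)-\frac{\kappa_4}4x^2\Bigr\},\qquad x=\frac b\gamma-1.$$

THEOREM 4.3. *Assume* (C1) *and* (C2), *and let $\gamma<b_1<b_c$. Then, uniformly in $\gamma_n\le b\le b_1$,*

$$P(B_n\ge b)=P(\beta_n\ge b)\,e^{\Psi(b)}\,(1+o(1)). \tag{4.2}$$

*The same relation holds between the densities of $B_n$ and $\beta_n$ at $b$.*

Some remarks are in order.

1. In (4.1), a few columns of $\mathbf X$ reduce the residual sum of squares by the factor $v$, at cost $J(v)$. The remaining columns then act as if they were Normal. Below $b_c$ the first mechanism is not worth its cost.
2. The range in Theorem 4.3 cannot be extended past $b_c$. For $b>b_c$, the ratio of the two probabilities grows exponentially.
3. Since $\Psi(\gamma)=0$, the classical $F$-test has size $\alpha(1+o(1))$ whenever $\alpha\to0$ and $\ln(1/\alpha)=o(n)$. This holds under (C1) and (C2) however skewed the population is.
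4. Unlike Theorem 3.1, the asymptotic results use a finite variance and the independence in (C1). We make no claim about infinite variance, about the rate of convergence in (4.2), or about exact asymptotics for $b\ge b_c$.

**5. Examples.** The numbers in this section are computed from the formulas above. They are not simulations.

5.1. *Saddlepoint approximation vs. Edgeworth expansion.* For fixed $d$, Kano (1995) and Fujikoshi (1997) expanded the distribution function of $T_n^2$ to order $1/n$. For i.i.d. coordinates, the non-Normal part of their correction is

$$\frac dn\Bigl\{\kappa_3^2\Bigl(\frac16-\frac y2-\frac{y^2}2+\frac{5y^3}6\Bigr)-\frac{\kappa_4}4(1-y)^2\Bigr\},$$

where $y^j$ stands for the $\chi^2_{d+2j}$ distribution function. Putting $y=b/\gamma$ and $d/n=\gamma$ formally turns this into $\Psi(b)$. Thus the first Edgeworth term appears exponentiated in (4.2). This gives an independent check on $\Psi$, and is not used in the proof.

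5.2. *A light tailed distribution.* Let $\xi=\pm1$ with equal probabilities, and let $\gamma=1/4$. Theorem 4.2 gives $b_c\ge3/4$, so the Normal-theory rate is exact for probabilities down to $3^{-n/4}$. On the other hand, $I\le\ln2<H(0.93)$. The transition therefore occurs between $0.75$ and $0.93$.

5.3. *Heavy tailed distributions.* The logistic, Laplace and $t_\nu$ laws are Normal scale mixtures. For these laws (with $\nu>2$) there is no transition. Condition (C2) also holds (with $\nu>4$), so (4.2) is valid for every $b\in(\gamma,1)$. Table 1 shows that the $F$-test is conservative by a modest factor, even at exponentially small levels.

TABLE 1. *The limit of $P(B_n\ge b)/P(\beta_n\ge b)$ for $\gamma=1/4$*

| $b$ | $H(b)$ | Logistic | Laplace | $t_5$ |
|---|---|---|---|---|
| 0.30 | 0.0031 | 0.997 | 0.993 | 0.985 |
| 0.40 | 0.0249 | 0.973 | 0.935 | 0.874 |
| 0.50 | 0.0654 | 0.928 | 0.829 | 0.687 |
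| 0.75 | 0.2747 | 0.741 | 0.472 | 0.223 |

**6. Proofs of Theorems 4.1–4.3.** Call a sequence of events *negligible* if its probability is $O(e^{-Kn})$ for every $K$. Let $\tilde P$ be the law with truncated entries defined in Lemma A.1. Put

$$\Theta(R,\delta)=\{\theta:\|\theta\|\le R,\ \|\theta\|_\infty\le\delta\}.$$

The first proposition says that flat coefficient vectors behave as they do for Normal data.

PROPOSITION 6.1. *Fix $L>0$, and put $v(y)=n^{-1}\sum_i\min(y_i^2,L)$ for $y\in R^n$.*

(i) *Let $q,R>0$, $\delta_n\to0$ and $Q(y)=\min_{\theta\in\Theta(R,\delta_n)}\|y-\mathbf X\theta\|^2/n$. Uniformly in $y$,*

$$\tilde P(Q(y)\le q)\le\exp\{-nH(1-q/v(y))+o(n)\}.$$

(ii) *Let $\gamma<s_0<1$ and $\varepsilon>0$. Uniformly in $y$ with $\max_iy_i^2\le L$,*

$$\tilde P\Bigl(\min_\theta\|y-\mathbf X\theta\|^2/n\le(1-s_0)v(y)+\varepsilon\Bigr)\ge\exp\{-nH(s_0)+o(n)\}.$$

PROOF. By passing to subsequences, we may suppose that $v(y)\to v$. Both claims are trivial if $v=0$, so let $v>0$. Fix $t>0$ and put

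$$G(\Theta)=(n)_d^{1/2}\Bigl(\frac t{2\pi}\Bigr)^{d/2}\int_\Theta e^{-t\|y-\mathbf X\theta\|^2/2}d\theta,\qquad \Lambda(t)=\sup_{s<1}\Bigl\{-\frac{tv(1-s)}2-H(s)\Bigr\}.$$

Let $R'$ be fixed, $\delta_n'\to0$ and $s=t\|\theta\|^2/(1+t\|\theta\|^2)$. By Lindeberg's theorem and Lemma A.1, uniformly in real $z$ and $\theta\in\Theta(R',\delta_n')$,

$$\tilde Ee^{-t(z-\theta^TX)^2/2}=(1-s)^{1/2}e^{-t(1-s)z^2/2}+o(1).$$

Replacing $z^2$ by $\min(z^2,L)$ increases the main term and keeps it away from zero. Multiplying over the rows and using (3.4), we get

$$\tilde EG(\Theta(R',\delta_n'))\le e^{n\Lambda(t)+o(n)}. \tag{6.1}$$

Equality holds in (6.1) if $\max_iy_i^2\le L$, $\delta_n'=n^{-1/4}$, and $R'$ is so large that $tR'^2/(1+tR'^2)$ exceeds the maximizer in $\Lambda(t)$. Indeed, $\Theta(R',n^{-1/4})$ contains a fraction $1-o(1)$ of every centered sphere of radius at most $R'$.

We now compare $G$ with $e^{-tnQ(y)/2}$. Let $\tilde\theta$ attain $Q(y)$, let $\eta>0$, and write $D_\eta=\det(\mathbf S+\eta n\mathbf I)/(n)_d$. A centered Normal vector with covariance $t^{-1}(\mathbf S+\eta n\mathbf I)^{-1}$ lies in the symmetric set $\Theta_1=\Theta(2/\sqrt{t\eta},n^{-1/4})$ with probability at least $1/2$. Integrate over $\theta=\tilde\theta+w$, $w\in\Theta_1$, pair $w$ with $-w$, and use $\cosh\ge1$. This gives

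$$G\bigl(\Theta(R+2/\sqrt{t\eta},\ \delta_n+n^{-1/4})\bigr)\ge\tfrac12D_\eta^{-1/2}e^{-tnQ(y)/2}.$$

By (6.1) and Lemma A.2, with $\eta$ arbitrarily small, $\tilde Ee^{-tnQ(y)/2}\le e^{n\Lambda(t)+o(n)}$. If $1-q/v>\gamma$, Markov's inequality with $tv/2=H'(1-q/v)$ proves (i). Otherwise (i) is trivial.

For (ii), take $tv/2=H'(s_0)$, $\delta_n=n^{-1/4}$ and $R$ large. For $\theta\in\Theta(R,\delta_n)$, convexity gives

$$\|y-\mathbf X\theta\|^2\ge nQ(y)+\|\mathbf X(\theta-\tilde\theta)\|^2.$$

Since $\|\theta-\tilde\theta\|\le2R$, it follows that

$$G(\Theta(R,\delta_n))\le e^{2t\eta R^2n}D_\eta^{-1/2}e^{-tnQ(y)/2}.$$

The left side is at most $C^n$, so negligible events may be ignored. Equality in (6.1) and Lemma A.2 yield $\tilde Ee^{-tnQ(y)/2}\ge e^{n\Lambda(t)+o(n)}$.

The supremum in $\Lambda(t)$ is attained only at $s_0$. Hence, by (i), the event $|Q(y)-(1-s_0)v|>\varepsilon'$ contributes an exponentially smaller amount to this expectation. Its complement therefore has probability at least $\exp\{-nH(s_0)-nt\varepsilon'/2+o(n)\}$. Let $\varepsilon'\downarrow0$. $\square$

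Next we allow large coordinates. For $0\le\delta\le1$, put

$$I_\delta(b)=\inf_{\|\theta\|_\infty\ge\delta/2}\ \inf_{v>0}\{J_\theta(v)+H(1-(1-b)/v)\}.$$

Then $I_0=I$. Each $I_\delta$ is continuous in $b$, because $\overline H$ is Lipschitz.

PROPOSITION 6.2. *For $0<b<1$ and $0\le\delta\le1$,*

$$\limsup_{n\to\infty}\frac1n\ln P\bigl(\|\mathbf 1-\mathbf X\theta\|^2\le n(1-b)\text{ for some }\theta\text{ with }\|\theta\|_\infty\ge\delta\bigr)\le-I_\delta(b).$$

PROOF. By Lemma A.1 we may work under $\tilde P$. Any $\theta$ in the event has $\|\mathbf X\theta\|\le2\sqrt n$. By Lemma A.4, at a cost $e^{-Kn}$ with $K$ as large as we please, we may assume that $\sum_j\min(\theta_j^2,1)\le R^2$.

Put $\delta_n=R/\sqrt{\ln n}$ and $A=\{j:|\theta_j|>\delta_n\}$. Then $|A|\le\ln n$ and $\theta_{A^c}\in\Theta(R,\delta_n)$. Since the rows of $\mathbf X$ have norm at most $n$, we also have $\|\mathbf X_A\theta_A\|_\infty\le n^2$.

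Replace $\theta_A$ by the vector $\vartheta$ of Lemma A.3, which satisfies $\|\vartheta\|_\infty\ge\delta/2$. There are $e^{o(n)}$ choices of $A$ and $\vartheta$. Fix one, condition on the rows that determine $\vartheta$, and delete those rows. It remains to bound $\tilde P(Q(y)\le1-b+o(1))$ uniformly in nonrandom $\vartheta$. Here $y=\mathbf 1-\mathbf X_A\vartheta$, and $Q$ is computed from the columns in $A^c$, which are independent of $y$. By Proposition 6.1(i), this probability is at most

$$e^{o(n)}\tilde E\exp\{-nH(1-(1-b)/v(y))\}. \tag{6.2}$$

Suppose that $v(y)\le v\le\sqrt L$. After the $r=\lceil n/\sqrt L\rceil$ largest of the $y_i^2$ are removed, the rest are at most $L$ and have average at most $v$. Chernoff's inequality thus gives

$$\tilde P(v(y)\le v)\le e^{o(n)}\binom nr e^{-(n-r)J_\vartheta(v)}.$$

Divide $[0,\sqrt L]$ into short intervals. We find that (6.2) is at most

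$$e^{o(n)}\Bigl\{\binom nre^{-(n-r)I_\delta(b)}+e^{-nH(1-(1-b)/\sqrt L)}\Bigr\}.$$

Letting $L\to\infty$ completes the proof. $\square$

PROOF OF THEOREM 4.1. The upper bound is Proposition 6.2 with $\delta=0$.

For the lower bound, fix $\theta\in R^l$, $v\le1$ and $s_0\in(\gamma,1)$ with $J_\theta(v)<\infty$ and $(1-s_0)v<1-b$. Let $y_i$ be the value of $1-W_\theta$ in the $i$th row. Given $\varepsilon>0$, Cramér's theorem provides an $n_0$ with

$$P\Bigl(\sum_{i\le n_0}y_i^2<n_0(v+\varepsilon)\Bigr)>e^{-n_0(J_\theta(v)+\varepsilon)}.$$

This remains true if the entries involved are also required to be bounded by a large constant. Concatenating blocks of $n_0$ rows, we obtain an $L$ such that

$$\tilde P\Bigl(\max_iy_i^2\le L,\ v(y)\le v+2\varepsilon\Bigr)\ge e^{-n(J_\theta(v)+\varepsilon)+o(n)}.$$

Apply Proposition 6.1(ii) to the other $d-l$ columns, and use $P\ge e^{-o(n)}\tilde P$. As $\varepsilon\downarrow0$, we get

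$$\liminf_{n\to\infty} n^{-1}\ln P(B_n\ge b)\ge-J_\theta(v)-H(s_0).$$

Optimizing over $\theta$, $v$ and $s_0$ gives $-I(b)$. $\square$

PROOF OF THEOREM 4.2. For $0<v\le1$, put

$$\Delta(v,b)=H(b)-H\Bigl(1-\frac{1-b}v\Bigr)=\int_0^{\ln(1/v)}\overline H'\bigl(-\ln(1-b)-r\bigr)\,dr.$$

We always have $I(b)\le H(b)$, with equality if and only if $J(v)\ge\Delta(v,b)$ for all $v$. Since $\Delta$ is nondecreasing in $b$, a threshold $b_c$ exists. As $b\uparrow1$, $\Delta(v,b)$ increases to $\frac12(1-\gamma)\ln(1/v)$, which proves (i).

Write $s=1-(1-b)/v$. By (3.5), $-\partial\Delta/\partial v$ equals $(1-\gamma/s)/(2v)$ if $s\ge\gamma$, and is zero otherwise. It tends to zero uniformly in $v$ as $b\downarrow\gamma$. Lemma A.5 gives $J(v)\ge c(1-v)$, so $b_c>\gamma$.

If $\xi$ has a bounded density, then (A.1) and Chebyshev's inequality give

$$Ee^{-(1-W_\theta)^2/v}\le\min\{C\sqrt v/\|\theta\|,\ e^{-1/(4v)}+4\|\theta\|^2\}\le Cv^{1/3}.$$

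So $J(v)\ge\frac13\ln(1/v)-C$. Together with $J(v)\ge c(1-v)$, this shows that $\gamma_c<1$. If $P(\xi=a)=p>0$ with $a\ne0$, the choice $\theta=(1/a,0,\dots)$ gives $J\le\ln(1/p)$. This proves (ii).

If $\xi$ is symmetric, then

$$Ee^{-(1-W_\theta)^2/2}=e^{-1/2}E[e^{-W_\theta^2/2}\cosh W_\theta]\le e^{-1/2},$$

so $J(v)\ge(1-v)/2$. We have $-\partial\Delta/\partial v\le1/2$ whenever $s(1-v)\le\gamma$. For $s\ge0$, the Cauchy–Schwarz inequality gives

$$\sqrt{s(1-v)}\le1-\sqrt{(1-s)v}=1-\sqrt{1-b}.$$

Hence $I(b)=H(b)$ when $1-\sqrt{1-b}\le\sqrt\gamma$.

Finally, if $\xi$ is a Normal scale mixture, so is $W_\theta$. Then

$$Ee^{-(1-W_\theta)^2/(2v)}\le\sup_{w>0}\sqrt w\,e^{-w/(2v)}=\sqrt{v/e}.$$

Thus $J(v)\ge\frac12\ln(1/v)$, and (i) completes the proof of (iii). $\square$

The same function $\Delta$ shows that large coordinates are strictly unfavorable below the threshold:

$$I_\delta(b)>H(b)\qquad\text{for }\gamma\le b<b_c,\ 0<\delta\le1. \tag{6.3}$$

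To see this, take $\eta$ small and $b'\in(b,b_c)$, and consider three ranges of $v$. For $|v-1|\le\eta$, use Lemma A.5 and the continuity of $H$. For $v\ge1+\eta$, use the strict monotonicity of $H$ on $[\gamma,1)$. For $v\le1-\eta$, use

$$J(v)-\Delta(v,b)\ge\Delta(v,b')-\Delta(v,b)\ge\Delta(1-\eta,b')-\Delta(1-\eta,b)>0.$$

We turn to Theorem 4.3 and assume (C2). Then $f$ is bounded, $D>0$ almost surely, $E\rho(\xi)=0$ and $E\xi\rho(\xi)=1$. Fix $\gamma\le b<b_2<b_c$, and let

$$t=2H'(b)=\frac{b-\gamma}{b(1-b)}$$

be the saddlepoint. Let $t_n\to t$ with $t_n\ge n^{-1/2}$, and use $t_n$ in the definitions of Section 3. Put

$$Z_n=Ee^{t_nn\beta_n/2}=e^{n(tb/2-H(b))+o(n)},\qquad \Omega=\{\zeta:\|\zeta\|\le R,\ \max_j\|\zeta_j\|\le\delta\}.$$

Let $Y_i$ be obtained by applying $\rho$ to each coordinate of $X_i$, and let $U_n=\overline X^T\overline Y$.

PROPOSITION 6.3. *For all large $R$, and all $\delta$ small enough in terms of $R$, there are an $\varepsilon>0$ and events $\mathcal E$ such that, with $\mathcal G=\{|B_n-b|\le\varepsilon\}\setminus\mathcal E$:*

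(i) *$\pi_k(\Omega)\to1$ uniformly on $\mathcal G$, for $k=1,2$;*

(ii) *$E[(1+|U_n|)e^{t_nnB_n/2};|B_n-b|\le\varepsilon,\mathcal E]=O(e^{-cn}Z_n)$;*

(iii) *$E[e^{t_nnB_n/2}(1\{B_n\le b_2\}+\pi_2(\Omega));\mathcal G^c]=o(Z_n)$.*

PROOF. Let $\delta_1=\delta/(2+2\sqrt t)$. Let $\mathcal E$ be the event that some $\theta$ satisfies either

$$\|\theta\|\ge R_0,\ \ \|\mathbf X\theta\|\le2\sqrt n\qquad\text{or}\qquad\|\theta\|_\infty\ge\delta_1,\ \ \|\mathbf 1-\mathbf X\theta\|^2\le n(1-b+\varepsilon).$$

Fix $R_0$ large by Lemma A.4, and let $R\ge2(1+\sqrt t)R_0$. Proposition 6.2 and (6.3) give a $c>0$ such that, for all small $\varepsilon$ and large $n$,

$$P(\mathcal E)\le e^{-n(H(b)+c)}. \tag{6.4}$$

Take $\varepsilon<b_2-b$ with $t\varepsilon<c$.

On $\mathcal G$ we have $\|\hat\theta\|<R_0$, $\|\hat\theta\|_\infty<\delta_1$ and $\mathbf S^{-1}\le R_0^2\mathbf I/(4n)$. This proves (i).

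Next, $|U_n|\le n^{-2}\sum_{i,l}\|X_i\|\|Y_l\|$. The event $\mathcal E$ implies the same event with rows $i$ and $l$ deleted. That event is independent of these rows and also obeys (6.4). Since $E\|X_i\|\|Y_l\|\le Cn$, (ii) follows.

For (iii), we first claim that every r.v. $B'$ with $0\le B'\le B_n$ satisfies

$$E\bigl[e^{t_nnB'/2};\ B'\le b_2,\ \{|B'-b|>\varepsilon\}\cup\mathcal E\bigr]=o(Z_n). \tag{6.5}$$

The part where $|B'-b|\le\varepsilon$ is covered by (6.4). For the rest, Theorems 4.1 and 4.2 give $P(B'\ge s)\le e^{-nH(s)+o(n)}$ for $s\le b_2$. If $t>0$, then $ts/2-H(s)$ has its only maximum at $b$, and the claim follows. If $t=0$, this argument covers $B'>b+\varepsilon$. The part $B'<b-\varepsilon$ is then covered by $Z_n\ge e^{t_nn\gamma_n/2}$ and $nt_n\to\infty$.

By (6.5) with $B'=B_n$, it remains to bound $E[e^{t_nnB_n/2}\pi_2(\Omega);B_n>b_2]$. If $t=0$, this is exponentially small.

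If $t>0$, define $\tilde B$ as in (2.1), with $\theta$ restricted to $\Theta(2R/\sqrt t,2\delta/\sqrt t)$. The convexity inequality in the proof of Proposition 6.1(ii), inserted in (3.1), gives

$$e^{t_nnB_n/2}\pi_2(\Omega)\le e^{t_nn\tilde B/2}.$$

If $|\tilde B-b|\le\varepsilon$ and $\mathcal E$ fails, the restricted minimizer is an interior point, so $B_n=\tilde B\le b_2$. Hence (6.5) with $B'=\tilde B$ handles the event $\tilde B\le b_2<B_n$.

Finally, Proposition 6.1(i) with $y=\mathbf 1$, Lemma A.1 and a diagonal argument give

$$\lim_{\delta\to0}\limsup_{n\to\infty}n^{-1}\ln P(\tilde B\ge s)\le-H(s),\qquad s<1.$$

Since $\sup_{s\ge b_2}\{ts/2-H(s)\}<tb/2-H(b)$, a finite partition of $[b_2,1]$ shows that $E[e^{t_nn\tilde B/2};\tilde B>b_2]=o(Z_n)$ for small $\delta$. $\square$

PROPOSITION 6.4. *We have $E[e^{t_nnB_n/2};B_n\le b_2]/Z_n\to e^{\Psi(b)}$.*

PROOF. By Theorem 3.1 for Normal data, $(2\pi)^{-d}(n)_dm_0^n\det M_0/Z_n$ is the density of a probability measure $\Pi$ on $R^{d\times2}$. By (3.1) and (3.2),

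$$\frac{E[e^{t_nnB_n/2}\pi_2(\Omega)]}{Z_n}=\int_\Omega\mathcal R\,d\Pi,\qquad \mathcal R=\Bigl(\frac m{m_0}\Bigr)^n\frac{\det M}{\det M_0}.$$

By Proposition 6.3, it suffices to show that this tends to $e^{\Psi(b)}$. We have $M_0\ge(\mathbf I+\zeta\zeta^T)^{-1}$, so $\det M_0\ge c$ on $\Omega$. Lemma A.6 then shows that $\mathcal R1_\Omega$ is bounded in $L^2(\Pi)$ for small $\delta$. It remains to find its limit in distribution.

*The law of $\zeta$.* For Normal data, $\mathbf O=\mathbf X\mathbf S^{-1/2}$ is independent of $\mathbf S$, and $nB_n=\|\mathbf O^T\mathbf 1\|^2$. Tilting by $e^{t_nnB_n/2}$ preserves this independence and makes $B_n\to b$ in probability. Under this tilt, $\Pi$ is the law of $\mathbf S^{-1/2}\mathbf N$, where

$$\mathbf N=(\sqrt{t_n}\,\mathbf O^T\mathbf 1+N_1,\ N_2)$$

and $N_1,N_2$ are independent standard Normal vectors. Given $\mathbf N$, the matrix $(\zeta^T\zeta)^{-1}$ is Wishart with $n-d+2$ degrees of freedom and scale $(\mathbf N^T\mathbf N)^{-1}$ [Muirhead (1982), Theorem 3.2.11]. Hence, in probability,

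$$\zeta^T\zeta\to\frac{\operatorname{diag}(tb+\gamma,\gamma)}{1-\gamma}=\operatorname{diag}\Bigl(\frac b{1-b},\frac\gamma{1-\gamma}\Bigr)=:\Gamma.$$

Since $\Pi$ is invariant under orthogonal maps of $R^d$, we may write

$$\zeta_j=d^{-1/2}(\Gamma^{1/2}+o_P(1))(g_j,g_j')^T.$$

Here the $g_j,g_j'$ are i.i.d. standard Normal, and the $2\times2$ matrix is the same for every $j$. In particular, $\Pi(\Omega)\to1$ for large $R$, and

$$\max_j\|\zeta_j\|=O_P(\sqrt{\ln n/n}),\qquad\sum_j\zeta_j=O_P(1),\qquad\Bigl\|\sum_j\zeta_j^{\otimes3}\Bigr\|+\sum_j\|\zeta_j\|^4=O_P(1/n).$$

*Expansion of $m$ and $M$.* Write $h(w)=\int e^{i\omega^Tw}\hat h(\omega)d\omega$, where $|\hat h(\omega)|\le Ce^{-\|\omega\|^2/2}$. Let $K(z)=\ln Ee^{z\xi}$ for small imaginary $z$; this function is four times continuously differentiable. Put $z_j=i\omega^T\zeta_j$ and $K'(z)=(K'(z_j))_{j\le d}$. Integrating over $\|\omega\|\le\ln n$, and omitting errors smaller than every power of $n$, we have

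$$m=\int\hat h\,e^{\sum K(z_j)}d\omega,\qquad mM=\int\hat h\,e^{\sum K(z_j)}\bigl\{\operatorname{diag}(K''(z_j))+K'(z)K'(z)^T\bigr\}d\omega.$$

Moreover,

$$e^{\sum K(z_j)}=e^{\sum z_j^2/2}\Bigl\{1+\frac{\kappa_3}6\sum z_j^3+\frac{\kappa_4}{24}\sum z_j^4+o_P(1/n)(1+\|\omega\|^8)\Bigr\}.$$

When integrated against $\hat h\,e^{\sum z_j^2/2}$, a factor $z_j$ differentiates $w\mapsto Eh(N+w)$ at $0$ in the direction $\zeta_j$, where $N\sim N(0,\zeta^T\zeta)$. Together with its derivatives,

$$\frac{Eh(N+w)}{m_0}\to\exp\Bigl\{\sqrt t(1-b)w_1-\frac{(1-b)w_1^2+(1-\gamma)w_2^2}2\Bigr\}.$$

With $x=b/\gamma-1$, we have $tb(1-b)=\gamma x$. Accordingly, put

$$\ell_j=\sqrt{\gamma x/d}\;g_j,\qquad q_j=(bg_j^2+\gamma g_j'^2)/d.$$

We obtain

$$n\ln\frac m{m_0}=\frac{n\kappa_3}6\sum(\ell_j^3-3\ell_jq_j)+\frac{n\kappa_4}{24}\sum(\ell_j^4-6\ell_j^2q_j+3q_j^2)+o_P(1). \tag{6.6}$$

Next use $K'(z)=z+O(|z|^2)$ and $K''(z)=1+\kappa_3z+\kappa_4z^2/2+o(|z|^2)$. They show that $M=M_0+\operatorname{diag}(e_j)$, up to a matrix of trace norm $o_P(1)$, where $\max_j|e_j|=o_P(1)$ and

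$$\sum e_j=\kappa_3\sum\ell_j+\frac{\kappa_4}2\sum(\ell_j^2-q_j)+o_P(1),\qquad\sum e_j^2=\kappa_3^2\sum\ell_j^2+o_P(1).$$

The matrix $M_0-\mathbf I$ has bounded norm and rank at most two. Also, $\det(\mathbf I+\cdot)$ is Lipschitz on sets bounded in trace norm, uniformly in $d$. Therefore $\det M=(\det M_0+o_P(1))\prod(1+e_j)$. Since $\sum\ell_j^2\to\gamma x$ and $\sum q_j\to\gamma(2+x)$,

$$\ln\frac{\det M}{\det M_0}=\kappa_3\sum\ell_j-\frac{\kappa_3^2\gamma x}2-\kappa_4\gamma+o_P(1). \tag{6.7}$$

*The limit.* The second term in (6.6) tends to $\kappa_4\gamma(1-x^2/4)$. The terms linear in $\kappa_3$ in (6.6) and (6.7) add up to

$$-\kappa_3\sqrt{\frac{\gamma x}d}\sum_j\Bigl\{(1+x)g_j+\frac{3+2x}6(g_j^3-3g_j)+\frac12g_j(g_j'^2-1)\Bigr\}+o_P(1).$$

Thus $\ln\mathcal R$ is asymptotically Normal, with mean $-\kappa_3^2\gamma x/2-\kappa_4\gamma x^2/4$ and variance $\kappa_3^2\gamma x(3+4x+5x^2/3)$. The mean plus half the variance is $\Psi(b)$. $\square$

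Proposition 6.4 determines the law of $B_n$ on the scale $n^{-1/2}$, whereas a tail probability is decided on the scale $n^{-1}$. An integration by parts closes this gap.

PROOF OF THEOREM 4.3. The linear map $\mathbf X\mapsto\mathbf X+(e^r-1)\mathbf 1\overline X^T$ has determinant $e^{rd}$. It leaves $\hat\Sigma$ unchanged and multiplies $B_n/(1-B_n)$ by $e^{2r}$. Changing variables and differentiating at $r=0$, as (C2) permits, we get

$$E[2B_n(1-B_n)\varphi'(B_n)]=nE[\varphi(B_n)(U_n-\gamma_n)],\qquad\varphi\in C_c^\infty(0,1).$$

So $B_n$ has a locally absolutely continuous density $p_n$ on $(0,1)$, with

$$(2s(1-s)p_n)'=-n\{E(U_n\mid B_n=s)-\gamma_n\}p_n.$$

The density $p_n^0$ of $\beta_n$ satisfies $(2s(1-s)p_n^0)'=-n(s-\gamma_n)p_n^0$. Hence $\mathcal L_n=p_n/p_n^0$ satisfies

$$2s(1-s)\mathcal L_n'(s)=-nE(U_n-B_n\mid B_n=s)\,\mathcal L_n(s). \tag{6.8}$$

Let $\gamma_n\le b_n\to b<b_c$, and take

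$$t_n=\frac{b_n-\gamma_n}{b_n(1-b_n)}+\frac2{\sqrt n}. \tag{6.9}$$

Consider the tilted density $p_n^0(s)e^{t_nns/2}/Z_n$. By Laplace's method, $\sqrt n(s-b_n)$ has under it a nondegenerate Normal limit $\nu$. The moment generating functions converge, and the densities converge locally uniformly. Define

$$\nu_n(\cdot)=E[e^{t_nnB_n/2};\ B_n\le b_2,\ \sqrt n(B_n-b_n)\in\cdot\,]/Z_n.$$

Apply Proposition 6.4 with $t_n+u/\sqrt n$, $|u|\le1$. The continuity theorem for moment generating functions gives $\nu_n\Rightarrow e^{\Psi(b)}\nu$. Thus, for fixed $0<\eta\le1$, a weighted average of $\mathcal L_n$ over $\mathcal I=[b_n,b_n+\eta/\sqrt n]$ tends to $e^{\Psi(b)}$.

On $\mathcal I$, the tilted Beta density is at least $c\sqrt n$. By (6.8),

$$\int_{\mathcal I}|\mathcal L_n'|\le\frac{C\sqrt n}{Z_n}E[e^{t_nnB_n/2}|U_n-B_n|;B_n\in\mathcal I].$$

The event $\mathcal E$ contributes $o(1)$, by Proposition 6.3(ii). Outside $\mathcal E$ we have $\pi_1(\Omega)\ge1/2$ and $|U_n-B_n|\le|U_n-b_n|+n^{-1/2}$. The Cauchy–Schwarz inequality and Lemma A.7 now give

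$$\limsup_{n\to\infty}\int_{\mathcal I}|\mathcal L_n'|\le C\limsup_{n\to\infty}\nu_n([0,\eta])^{1/2}\le C\sqrt\eta.$$

Letting $\eta\downarrow0$, we conclude that $\mathcal L_n(b_n)\to e^{\Psi(b)}$.

As the sequence $b_n$ was arbitrary, $\mathcal L_n-e^\Psi\to0$ uniformly on $[\gamma_n,b']$ for every $b'<b_c$. Choose $b'>b_1$ and integrate from $b$ to $b'$. By Theorem 4.1, $P(B_n>b')$ is exponentially smaller than $P(\beta_n\ge b_1)$. Also, given $\beta_n\ge b$, the excess $\beta_n-b$ tends to zero in probability, uniformly in $b\in[\gamma_n,b_1]$. This proves (4.2). $\square$

## APPENDIX: SOME USEFUL LEMMAS

Condition (C1) is in force throughout. We use two known small ball bounds:

$$\sup_zP(z\le W_\theta\le z+\varepsilon)\le C\varepsilon/\|\theta\|\qquad\text{if $\xi$ has a bounded density}, \tag{A.1}$$

$$\sup_zP(z\le W_\theta\le z+1)\le C/N(\theta),\qquad N(\theta):=\Bigl(\sum_j\min(\theta_j^2,1)\Bigr)^{1/2}. \tag{A.2}$$

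The first is Theorem 1.2 of Rudelson and Vershynin (2015). The second is the Kolmogorov–Rogozin inequality [Petrov (1995), Chapter 2], and needs only that $\xi$ be nondegenerate.

LEMMA A.1. *There are $\varepsilon_n\to0$ with $nP(|\xi|>\varepsilon_n\sqrt n)\to0$. Let $\tilde P$ be $P$ conditioned on all entries of $\mathbf X$ being at most $\varepsilon_n\sqrt n$ in absolute value. Then:*

1. *Under $\tilde P$ the entries are i.i.d., and the law of a row is at most $1+o(1)$ times its law under $P$. In particular, $\tilde P\le e^{o(n)}P$.*
2. *For a constant $a$ and a set $\Theta$, consider the event that $\|a\mathbf 1-\mathbf X\theta\|^2\le nq$ for some $\theta\in\Theta$. Up to a negligible amount, its $P$-probability is at most the $\tilde P$-probability of the same event with $o(n)$ rows deleted.*

PROOF. The existence of $\varepsilon_n$ follows from $E\xi^2<\infty$. A row violates the bound with probability at most $r_n$, for some positive $r_n\to0$, and this gives 1.

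The probability that more than $n|\ln r_n|^{-1/2}$ rows violate it is at most $2^n\exp(-n|\ln r_n|^{1/2})$. Deleting the violating rows decreases the sum of squares. Given their indices, the other rows have their $\tilde P$-law. $\square$

Our estimates under $\tilde P$ use only $d/n\to\gamma$ and $\varepsilon_n\to0$, and their exponents are continuous in the level. They are therefore unaffected by the deletion of $o(n)$ rows or columns.

LEMMA A.2. *Let $\varepsilon>0$. For each sufficiently small fixed $\eta>0$, the event*

$$|\ln\det(\mathbf S+\eta n\mathbf I)-\ln(n)_d|>\varepsilon n$$

*is negligible under $\tilde P$.*

PROOF. Let $F=\ln\det(\mathbf S/n+\eta\mathbf I)$, $\mathbf C_i=(\mathbf S-X_iX_i^T+\eta n\mathbf I)^{-1}$ and

$$F_i=\ln\frac{1+X_i^T\mathbf C_iX_i}{1+\operatorname{tr}\mathbf C_i}.$$

Then $F-F_i$ does not depend on $X_i$, and $0\le\mathbf C_i\le\mathbf I/(\eta n)$. Uniformly over such matrices, $X_i^T\mathbf C_iX_i-\operatorname{tr}\mathbf C_i\to0$ in probability. Indeed, under $P$ the off-diagonal part has variance $O(1/n)$ and the diagonal part obeys the weighted law of large numbers. Lemma A.1 transfers this to $\tilde P$.

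Under $\tilde P$, $\|X_i\|^2/n$ is a sum of independent variables in $[0,1]$ with bounded total mean, so all its moments are bounded. Hence $\tilde E(e^{p|F_i|}\mid X_l,\ l\ne i)\le1+o(1)$ uniformly, for every $p>0$.

The martingale differences of $F$ along the rows are $(\tilde E_i-\tilde E_{i-1})F_i$, where $\tilde E_i$ conditions on the first $i$ rows. Jensen's inequality now gives $\tilde Ee^{p|F-\tilde EF|}\le e^{o(n)}$. Thus deviations of $F$ of order $n$ are negligible.

To locate $F$, recall the Marchenko–Pastur theorem [Bai and Silverstein (2010), Theorem 3.10]: for independent entries of unit variance obeying Lindeberg's condition, the spectral distribution of $\mathbf S/n$ converges to a law $\mu_\gamma$ supported in $[(1-\sqrt\gamma)^2,(1+\sqrt\gamma)^2]$. It applies here, since centering is a rank one change and the variance tends to one. As $\operatorname{tr}\mathbf S/(nd)\to1$, we get $F/n\to\gamma\int\ln(s+\eta)\mu_\gamma(ds)$ in probability. When $\eta\downarrow0$, this limit tends to

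$$-\gamma-(1-\gamma)\ln(1-\gamma)=\lim_{n\to\infty} n^{-1}\ln\{(n)_d/n^d\}.\qquad\square$$

LEMMA A.3. *Let $A$ be a set of at most $\ln n$ columns. There is a family of $e^{o(n)}$ random vectors $\vartheta\in R^A$, each a function of a fixed set of at most $|A|$ rows, with the following property. For every $\theta\in R^A$ with nonzero coordinates and $\|\mathbf X_A\theta\|_\infty\le n^2$, some member of the family satisfies*

$$\|\mathbf X_A(\theta-\vartheta)\|\le1,\qquad|\vartheta_j|\ge\min(|\theta_j|,1)-1/n\quad(j\in A).$$

PROOF. Let $a_i=\lfloor n(\mathbf X_A\theta)_i\rfloor/n$. Consider the polyhedron defined by

$$a_i\le(\mathbf X_A\vartheta)_i\le a_i+1/n\quad(i\le n),\qquad\operatorname{sgn}(\theta_j)\vartheta_j\ge\lfloor n\min(|\theta_j|,1)\rfloor/n\quad(j\in A).$$

It contains $\theta$ and lies in an orthant, so it has a vertex. That vertex has the required properties.

A vertex is the unique solution of $|A|$ equations of the form $(\mathbf X_A\vartheta)_i=a$ or $\vartheta_j=a$, with $na$ an integer and $|a|\le n^2+1$. There are at most $(Cn^4)^{|A|}$ such systems. Take their solutions as the family, using $0$ for a singular system. $\square$

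The next lemma is a volume argument of the kind used for smallest singular values [Rudelson and Vershynin (2009)].

LEMMA A.4. *Under both $P$ and $\tilde P$,*

$$\lim_{R\to\infty}\limsup_{n\to\infty}\frac1n\ln \Pr\bigl(\|\mathbf X\theta\|\le2\sqrt n\text{ for some }\theta\text{ with }N(\theta)\ge R\bigr)=-\infty.$$

*If $\xi$ has a bounded density, then $N(\theta)$ may be replaced by $\|\theta\|$.*

PROOF. By Lemma A.1, it suffices to work under $\tilde P$ with $3\sqrt n$ in place of $2\sqrt n$. Chernoff's inequality gives $\tilde P(\|\mathbf X\|^2>2nd)\le e^{-cd/\varepsilon_n^2}$, so we may assume that $\|\mathbf X\|^2\le2nd$.

Shrink $\theta$ until $N(\theta)=R$, and let $A=\{j:|\theta_j|>1\}$. Then $|A|\le R^2$ and $\|\theta_{A^c}\|\le R$. Replace $\theta_A$ by $\vartheta$ from Lemma A.3.

If $w$ is uniform in the unit ball of $R^{A^c}$, the mean of $\|\mathbf X_{A^c}w\|^2$ is at most $3n$. Since $N$ is 1-Lipschitz, the set

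$$\{\theta':\|\theta'\|\le R+1,\ N(\vartheta,\theta')\ge R-2,\ \|\mathbf X(\vartheta,\theta')\|\le6\sqrt n\}$$

therefore has at least half the volume of the unit ball.

Now condition on the rows that determine $\vartheta$. By (A.2), $\tilde Ee^{-W_{(\vartheta,\theta')}^2}\le C/R$ whenever $N(\vartheta,\theta')\ge R-2$. So each fixed $\theta'$ belongs to the set with probability at most $e^{36n}(C/R)^{n-|A|}$. Fubini's theorem, Markov's inequality and a union bound give the estimate $e^{o(n)}(R+1)^d(C/R)^n$. This suffices because $\gamma<1$.

For the last assertion, shrink $\theta$ until $\|\theta\|=R$, take $A=\varnothing$, and use (A.1). $\square$

LEMMA A.5. *There are $\lambda,c>0$ such that $J_\theta(v)\ge\lambda(1-v)+c\min(\|\theta\|^2,1)$ for all $\theta$ and $v$.*

PROOF. Split $\xi$ into a bounded centered part and a part that is small in $L^2$. This shows that $\{W_\theta^2:\|\theta\|=1\}$ is uniformly integrable. Hence, for $V=\sqrt\lambda W_\theta$,

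$$E\min(V^2,1)\ge c_0\min(EV^2,1),$$

with $c_0$ independent of $\lambda$ and $\theta$. Since $EV=0$, we also have $|E[V;|V|\le1]|\le\min(EV^2,1)$.

For $0\le a\le1/4$ and all real $z$,

$$e^{az-z^2}\le1+az1\{|z|\le1\}-\tfrac13\min(z^2,1).$$

Taking $a=2\sqrt\lambda\le\min(1/4,c_0/6)$, we get

$$Ee^{-\lambda(1-W_\theta)^2}=e^{-\lambda}Ee^{aV-V^2}\le\exp\{-\lambda-c_0\min(\lambda\|\theta\|^2,1)/6\}.\qquad\square$$

LEMMA A.6. *Assume that $E\xi^4<\infty$ and that $t_n$ is bounded, and let $k\in\{1,2\}$. On $\Omega$ we have $(m/m_0)^n(\det M)^{k/2}\le e^{C\Xi}$, where*

$$\Xi=1+\Bigl\|\sum\zeta_j\Bigr\|+n\Bigl\|\sum\zeta_j^{\otimes3}\Bigr\|+n\sum\|\zeta_j\|^4$$

*and $C$ does not depend on $\delta$. Given $C$ and $R$, if $\delta$ is small enough, then $\int_\Omega e^{C\Xi}d\Pi'$ is bounded uniformly in $n$ and in all laws $\Pi'$ invariant under orthogonal maps of $R^d$.*

PROOF. For real $u_1,\dots,u_d$,

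$$\Bigl|\prod_jEe^{iu_j\xi}-e^{-\sum u_j^2/2}\Bigr|\le C\Bigl(\Bigl|\sum u_j^3\Bigr|+\sum u_j^4\Bigr).$$

This is trivial if $\max_j|u_j|\ge c$. Otherwise it follows by expanding the logarithms, since $\exp$ is 1-Lipschitz in the left half-plane. Integrate against $\hat h$ and note that $m,m_0\ge e^{-R^2/2}$, by Jensen's inequality. We obtain $n\ln(m/m_0)\le C\Xi$.

A Taylor expansion in $\xi_j$ gives

$$E[(\xi_j^2-1)h(\zeta^TX)]=\kappa_3\zeta_j^TE\nabla h(\zeta^TX)+O(\|\zeta_j\|^2).$$

Hence $\ln\det M\le\operatorname{tr}M-d\le C\Xi$. This proves the first assertion.

For the second, bound the first two norms in $\Xi$ by constant multiples of maxima of finitely many linear functionals. Then average over independent signs of the rows $\zeta_j$, using $\ln\cosh z\le\min(z^2,|z|)$. The problem reduces to bounding

$$\int_\Omega\exp\Bigl\{C\sum_j\chi(\sqrt n\|\zeta_j\|)\Bigr\}d\Pi',\qquad\chi(z)=\min\{(1+z^6)/n,\ \delta z^2\}.$$

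On $\Omega$, each column of $\zeta$ has length at most $R$. Its direction may be written as $g/\|g\|$, with $g$ standard Normal in $R^d$. The event $\|g\|\ge\sqrt d$ is independent of the direction and has probability at least $1/4$. Since $\chi$ is nondecreasing on $[0,\infty)$, the Cauchy–Schwarz inequality over the columns bounds the integral by $4\{Ee^{C\chi(C|g_1|)}\}^d$. Finally, for small $\delta$,

$$Ee^{C\chi(C|g_1|)}\le1+\frac CnE[(1+g_1^6)e^{C\delta g_1^2}]=1+O(1/n).\qquad\square$$

LEMMA A.7. *Assume* (C2), *let $t_n$ be given by* (6.9), *and let $\delta$ be small. Then*

$$E[e^{t_nnB_n/2}\pi_1(\Omega)\,n(U_n-b_n)^2]\le CZ_n.$$

PROOF. Fix $\zeta\in\Omega$ with $k=1$, and put $W=\zeta^TX$ and $s=\|\zeta\|^2/(1+\|\zeta\|^2)$. Let $\|\cdot\|_4$ be the $L^4$ norm under $E_\zeta$. The density $h/m$ is bounded, so (C2) gives, for $w\in R^d$,

$$\|w^TX_1\|_4+\|w^TY_1\|_4\le C\|w\|,\qquad\|X_1^TY_1-d\|_4\le C\sqrt d.$$

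In particular, $\mu=E_\zeta X_1$ and $\mu'=E_\zeta Y_1$ have bounded norms. With $X_i^\circ=X_i-\mu$ and $Y_i^\circ=Y_i-\mu'$,

$$U_n=\mu^T\mu'+\frac1n\sum_i(\mu^TY_i^\circ+\mu'^TX_i^\circ)+\frac1{n^2}\sum_iX_i^{\circ T}Y_i^\circ+\frac1{n^2}\sum_{i\ne l}X_i^{\circ T}Y_l^\circ.$$

In $L^4$, the second term is $O(n^{-1/2})$ and the third is $\gamma_n+O(n^{-1/2})$. The last is a degenerate $U$-statistic whose kernel has norm $O(\sqrt d)$. Two applications of Burkholder's inequality show that it is also $O(n^{-1/2})$.

Integration by parts gives $\mu'=\zeta Eh'(W)/m$. Replacing the $\xi_j$ by Normal variables one at a time, we find

$$\mu^T\mu'=\frac{E[Wh(W)]\,Eh'(W)}{m^2}=t_ns(1-s)+O\Bigl(\sum|\zeta_j|^3\Bigr).$$

By (6.9), $t_ns(1-s)+\gamma_n-b_n=O(|s-b_n|+n^{-1/2})$. Also, $n(\sum|\zeta_j|^3)^2\le R^2\Xi$. Hence

$$n\|U_n-b_n\|_4^2\le C\{\Xi+n(s-b_n)^2\}.$$

By (3.1), the Cauchy–Schwarz inequality and (3.2), the expectation in the lemma is at most

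$$C\frac{(n)_d^{1/2}}{(2\pi)^{d/2}}\int_\Omega m^n(\det M)^{1/2}\{\Xi+n(s-b_n)^2\}\,d\zeta.$$

Here $m_0=(1-s)^{1/2}e^{t_ns/2}$. Apply Lemma A.6 on each sphere, and then (3.4). The resulting bound is $CE[e^{t_nn\beta_n/2}\{1+n(\beta_n-b_n)^2\}]$, which is at most $CZ_n$ by Laplace's method. $\square$

## REFERENCES

AUGERI, F., GUIONNET, A. and HUSSON, J. (2021). Large deviations for the largest eigenvalue of sub-Gaussian matrices. *Comm. Math. Phys.* **383** 997–1050.

BAI, Z. D. and SILVERSTEIN, J. W. (2010). *Spectral Analysis of Large Dimensional Random Matrices*, 2nd ed. Springer, New York.

BOROVKOV, K. (2025). On large deviation probabilities for self-normalized sums of random variables. arXiv:2501.12480.

COOK, N. A., DUCATEZ, R. and GUIONNET, A. (2023). Full large deviation principles for the largest eigenvalue of sub-Gaussian Wigner matrices. arXiv:2302.14823.

DANIELS, H. E. and YOUNG, G. A. (1991). Saddlepoint approximation for the studentized mean, with an application to the bootstrap. *Biometrika* **78** 169–179.

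DEMBO, A. and SHAO, Q.-M. (2006). Large and moderate deviations for Hotelling's $T^2$-statistic. *Electron. Comm. Probab.* **11** 149–159.

FAN, J., HALL, P. and YAO, Q. (2007). To how many simultaneous hypothesis tests can normal, Student's $t$ or bootstrap calibration be applied? *J. Amer. Statist. Assoc.* **102** 1282–1288.

FUJIKOSHI, Y. (1997). An asymptotic expansion for the distribution of Hotelling's $T^2$-statistic under nonnormality. *J. Multivariate Anal.* **61** 187–193.

GUIONNET, A. and HUSSON, J. (2020). Large deviations for the largest eigenvalue of Rademacher matrices. *Ann. Probab.* **48** 1436–1465.

JING, B.-Y., LIU, Y., WANG, S. and ZHOU, W. (2026). A geometric proof of multivariate self-normalized moderate deviations via ridge regularization. arXiv:2611.05822.

JING, B.-Y., SHAO, Q.-M. and ZHOU, W. (2004). Saddlepoint approximation for Student's $t$-statistic with no moment conditions. *Ann. Statist.* **32** 2679–2711.

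KANO, Y. (1995). An asymptotic expansion of the distribution of Hotelling's $T^2$-statistic under general distributions. *Amer. J. Math. Management Sci.* **15** 317–341.

LIU, S.-H., SHAO, Q.-M., SHI, H. and XU, J.-Y. (2026). Sharp moderate deviations and uniform Berry–Esseen bounds for Hotelling's $T^2$-statistic via Stein's method. arXiv:2611.08074.

LIU, W. and SHAO, Q.-M. (2013). A Cramér moderate deviation theorem for Hotelling's $T^2$-statistic with applications to global tests. *Ann. Statist.* **41** 296–322.

MUIRHEAD, R. J. (1982). *Aspects of Multivariate Statistical Theory*. Wiley, New York.

PAN, G. M. and ZHOU, W. (2011). Central limit theorem for Hotelling's $T^2$ statistic under large dimension. *Ann. Appl. Probab.* **21** 1860–1910.

PETROV, V. V. (1995). *Limit Theorems of Probability Theory*. Oxford Univ. Press.

RUDELSON, M. and VERSHYNIN, R. (2009). Smallest singular value of a random rectangular matrix. *Comm. Pure Appl. Math.* **62** 1707–1739.

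RUDELSON, M. and VERSHYNIN, R. (2015). Small ball probabilities for linear images of high-dimensional distributions. *Int. Math. Res. Not.* **2015** 9594–9617.

SHAO, Q.-M. (1997). Self-normalized large deviations. *Ann. Probab.* **25** 285–328.

VAN DER VAART, H. R. (1965). A note on Wilks' internal scatter. *Ann. Math. Statist.* **36** 1308–1312.
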